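\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\KL}{\mathrm{KL}}
\title{High-dimensional multiple change-point detection\\ below the minimax threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimax energy needed to detect an $s$-sparse change in the mean of a $p$-dimensional time series is known. We show that it is polynomially too large for typical signals with many change-points, and we identify what replaces it. To each change-point we attach an effective dimension, which depends on the surrounding jumps. We build a procedure that runs in nearly linear time, controls spurious change-points for every signal, and pays only for this dimension. For every configuration of positions and heights with independent isotropic jumps, its energy condition is optimal up to constants. For frequent change-points with random directions, the detection threshold is $\min(\sqrt{s\gamma},\,p^{1/3}\gamma^{2/3})$, where $\gamma$ is the logarithmic price of multiplicity, whereas the worst-case threshold is $\gamma+s\log(1+\sqrt{p\gamma}/s)$. The upper bounds hold for sub-Gaussian noise with unknown, time-varying covariance.
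\end{abstract}

\section{Introduction}

The theory of multiple change-point detection is built on the energy of a change-point, that is, its squared height times the distance to the closest other change-point. In dimension one, detection is possible when the energy exceeds a logarithmic threshold~\cite{VFLR}. Pilliat, Carpentier and Verzelen~\cite{PCV} found the minimax threshold in dimension $p$. For dense changes it grows like $\sqrt p$. Their procedure examines each change-point through the two segments that it separates.

In high dimension, these two segments contain only a small part of the available information. The factor $\sqrt p$ is the price for not knowing the direction of the jump. Unless later jumps cancel it, this direction remains visible far beyond the neighbouring change-points. We determine how much can be gained from this fact.

\subsection{Sparse multivariate setting}

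We observe $y_t=\theta_t+\varepsilon_t\in\R^p$ for $t=1,\dots,n$. The noise vectors are independent and sub-Gaussian with a known variance proxy, which we normalize to one:
\begin{equation}\label{eq:noise}
\E\, e^{\langle x,\varepsilon_t\rangle}\le e^{\|x\|^2/2}\qquad\text{for all }x\in\R^p .
\end{equation}
Their coordinates may be dependent and their laws may vary with $t$. By \emph{Gaussian noise} we mean $\varepsilon_t\sim\mathcal N(0,I_p)$.

Let $1=\tau_0<\tau_1<\dots<\tau_K<\tau_{K+1}=n+1$. The signal $\Theta=(\theta_t)$ equals $\mu_k$ on $[\tau_k,\tau_{k+1})$. The jump, height, sparsity and length of $\tau_k$ are
\[
v_k=\mu_k-\mu_{k-1}\neq0,\qquad \Delta_k=\|v_k\|,\qquad s_k=\|v_k\|_0,\qquad r_k=\min(\tau_k-\tau_{k-1},\tau_{k+1}-\tau_k).
\]
We fix $\delta\in(0,1)$ and write $\gamma_r=\log(n/(r\delta))$. The letters $c,C$ denote positive numerical constants.

\subsubsection{Guarantees and the worst-case threshold}

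We use the criteria of~\cite{VFLR,PCV}, with half-open cells. For $1\le k\le K$, the \emph{cell} of $\tau_k$ is $[(\tau_{k-1}+\tau_k)/2,(\tau_k+\tau_{k+1})/2)$. An estimator $\hat\tau=(\hat\tau_1,\dots,\hat\tau_{\hat K})$ satisfies (\textbf{NoSp}) if its points lie in distinct cells. It \textbf{detects} $\tau_k$ if one of its points lies in the cell of $\tau_k$. It \textbf{recovers} $\tau$ if it satisfies (\textbf{NoSp}) and detects all the change-points.

For Gaussian noise, it is proved in~\cite{PCV} that $\tau_k$ can be detected when
\begin{equation}\label{eq:pcv}
r_k\Delta_k^2\ \ge\ C\Big[\gamma_{r_k}+s_k\log\Big(1+\frac{\sqrt{p\gamma_{r_k}}}{s_k}\Big)\Big],
\end{equation}
and that this rate cannot be improved in the worst case. The lower bound uses a bump, that is, a jump cancelled exactly by the next one.

\subsubsection{Our contribution}

The following heuristic explains the gain. Consider orthogonal jumps of height $\Delta$, spaced by $r$, and let $E=r\Delta^2$. Compare averages taken $m$ segments to the right and to the left of $\tau_k$. Their difference $D$ satisfies $\langle D,v_k\rangle\approx\Delta^2$ and $\|D\|^2\approx m\Delta^2+p/(mr)$. After projecting the data near $\tau_k$ on $D$, the squared signal-to-noise ratio is $E^2/(mE+p/m)$. For $m=1$ this requires $E\gtrsim p^{1/2}$. For the best $m$, it only requires $E\gtrsim p^{1/3}$. We prove three results.

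\begin{enumerate}
\item \textbf{A guarantee for every signal} (Theorem~\ref{th:main}). We define an effective dimension $p_k(w)\le p$ of $\tau_k$ at range $w$. One procedure satisfies (\textbf{NoSp}) and detects every change-point with $r_k\ge2$ such that, for $\gamma=\gamma_{r_k}$,
\[
r_k\Delta_k^2\ \ge\ C\Big[\gamma+\sup_{m\ge1}\frac{s_k}{m}\log\Big(1+\frac{\sqrt{m\gamma\,p_k(mr_k)}}{s_k}\Big)\Big].
\]
Up to the constant, this is never more demanding than \eqref{eq:pcv}.

\item \textbf{Optimality for every configuration} (Theorem~\ref{th:config}). Fix arbitrary positions and heights, and let the other jumps have independent isotropic directions. Then one may replace $p_k(w)$ by $p\wedge w\sum_j\Delta_j^2$, where the sum runs over the other change-points within distance $w$. The resulting condition is optimal up to constants.

\item \textbf{The threshold for frequent change-points} (Theorem~\ref{th:freq}). For random $s$-sparse jumps spaced by $r$, with $n/r\ge\sqrt p$ and $s\gtrsim\gamma=\gamma_r$, the energy needed to recover $\tau$ has the order given in the last column.
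\end{enumerate}
\[
\begin{array}{c|c|c}
\text{sparsity}&\text{worst case \cite{PCV}}&\text{random directions}\\\hline
s\le\sqrt{p\gamma}& s\log(1+\sqrt{p\gamma}/s)&\sqrt{s\gamma}\\
\sqrt{p\gamma}\le s\le p^{2/3}\gamma^{1/3}&\sqrt{p\gamma}&\sqrt{s\gamma}\\
s\ge p^{2/3}\gamma^{1/3}&\sqrt{p\gamma}&p^{1/3}\gamma^{2/3}
\end{array}
\]

\subsubsection{Related work}

Minimax rates for a single sparse change-point are due to Enikeeva and Harchaoui~\cite{EH} and to Liu, Gao and Samworth~\cite{LGS}. For multiple change-points, Chan and Chen~\cite{CC} came close to \eqref{eq:pcv} in a particular asymptotic regime. Moen, Glad and Tveten~\cite{MGT} attain \eqref{eq:pcv}, with $\log n$ in place of $\gamma_{r_k}$, by a different algorithm. The recent method of Maeng, Wang and Fryzlewicz~\cite{MWF} is designed for frequent change-points, but its energy condition is stronger than \eqref{eq:pcv}. To our knowledge, no earlier guarantee goes below \eqref{eq:pcv} by exploiting the surrounding jumps.

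Several of our tools are borrowed. The aggregation step is Algorithm~2 of~\cite{PCV}. Projection on a direction learned from separate data appears in Wang and Samworth~\cite{WS} and in Kim and Ramdas~\cite{KR}. Gao, Wang and Shao~\cite{GWS} learn the direction from the two ends of a series and project its middle part. For one dense change, the trade-off between learning the direction and using it appears in~\cite{WSh} and, as a testing problem, in~\cite{GP}. Our way of combining scales is a variant of the minmod limiter of numerical analysis~\cite{Roe}. The lower bounds rely on Gross's inequality~\cite{Gross} and on an averaging of score representations in the spirit of~\cite{Bla}.

\section{A multiscale algorithm with non-local tests}

\subsection{Grid and multiscale statistics}

We call an integer \emph{dyadic} if it is one of $1,2,4,\dots$. The grid $\mathcal G$ consists of the pairs $(l,\rho)$ such that $\rho$ is dyadic, $l$ is a multiple of $\rho$, and $[l-2\rho,l+2\rho)\subset[1,n]$. All intervals of times are intervals of integers, and $\bar y_I$ is the average of $y_t$ over $I$. For $(l,\rho)\in\mathcal G$, we test whether $\Theta$ is constant on $[l-\rho,l+\rho)$. The CUSUM statistic is
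\[
\bC_{l,\rho}=\sqrt{\rho/2}\,\big(\bar y_{[l,l+\rho)}-\bar y_{[l-\rho,l)}\big).
\]
We project it on directions computed outside the tested interval. For each dyadic $w\ge\rho$ with $[l-2w,l+2w)\subset[1,n]$, let
\[
D_{l,w}=\bar y_{[l+w,l+2w)}-\bar y_{[l-2w,l-w)} .
\]
Take two such scales $w_1\le w_2$ and a number $a$ which is either $0$ or dyadic with $a\le\sqrt p$. Put $\lambda=a/\sqrt{w_1}$. Define $u=u(w_1,w_2,a)\in\R^p$ by
\begin{equation}\label{eq:u}
u_i=\text{the point closest to $0$ in }\Big[\min_{w}D_{l,w,i}-\lambda,\ \max_{w}D_{l,w,i}+\lambda\Big],
\end{equation}
where $w$ runs over the dyadic integers in $[w_1,w_2]$. A coordinate survives only if it is visible, with the same sign, at all these scales. The large scales remove the noise, and the small scales remove the jumps of distant change-points. If $w_1=w_2=w$ and $a=0$, then $u=D_{l,w}$. The test is
\[
T_{l,\rho}=\max_{w_1,w_2,a}\mathbf 1\Big\{\langle u,\bC_{l,\rho}\rangle>\|u\|\sqrt{8\gamma_\rho+2a}\Big\}.
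\]
A \emph{false positive} is a rejection $T_{l,\rho}=1$ when $\Theta$ is constant on $[l-\rho,l+\rho)$.

\begin{proposition}\label{prop:level}
For every signal, each test gives a false positive with probability at most $2\delta(\rho/n)^2$. With probability at least $1-\delta$, there is no false positive on $\mathcal G$.
\end{proposition}

\subsection{From the tests to an estimator}

Go through the pairs with $T_{l,\rho}=1$ by increasing $\rho$. Keep the interval $[l-\rho+1,l+\rho-1]$ if it is disjoint from all intervals kept so far. The estimator $\hat\tau$ lists the centers of the kept intervals. The next lemma is a version of Theorem~1 of~\cite{PCV}.

\begin{lemma}\label{lem:agg}
Suppose that there is no false positive. Then $\hat\tau$ satisfies {\rm(\textbf{NoSp})}. If moreover $T_{l,\rho}=1$ with $|l-\tau_k|\le\rho-1$ and $4(\rho-1)<r_k$, then $\hat\tau$ has a point within distance $\rho-1$ of $\tau_k$.
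\end{lemma}

\noindent\textbf{Computational cost.} With cumulative sums and running extrema in \eqref{eq:u}, each direction costs $O(p)$ operations. Since $|\mathcal G|\le2n$, the total cost is $O(np\log^2(n)\log(2p))$. The only inputs are $\delta$ and the variance proxy.

\section{Change-point detection for arbitrary signals}

\subsection{Effective dimension}

Fix $k$. The displacement caused by the other jumps is
\[
e_t=\theta_t-\mu_k\quad(t\ge\tau_k),\qquad e_t=\mu_{k-1}-\theta_t\quad(t<\tau_k).
\]
Thus $\theta_t-\theta_{t'}=v_k+e_t+e_{t'}$ whenever $t'<\tau_k\le t$. For an integer $w\ge1$, let $W_w=[\tau_k-w,\tau_k+w)$. When $W_w\subset[1,n]$, define
\[
V_k(w)=\max_{t\in W_w}\|e_t\|^2,\qquad A_k(w)=\max_{t\in W_w}\sum_{i=1}^p(-v_{k,i}e_{t,i}),\qquad B_k(w)=\sum_{i=1}^p\max_{t\in W_w}(-v_{k,i}e_{t,i}).
\]
The first quantity is the size of the surrounding jumps. The other two measure how far they cancel $v_k$, globally or coordinate by coordinate. We have $0\le A_k\le B_k$.

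Fix a real number $s\ge s_k$. We say that $\tau_k$ \emph{persists at range $w$} if $W_w\subset[1,n]$ and
\[
B_k(w)\le\Delta_k^2/8\qquad\text{or}\qquad\big[\,A_k(w)\le\Delta_k^2/8\ \text{ and }\ w\Delta_k^2\le s\,\big].
\]
Persistence at range $w$ implies persistence at all smaller ranges. The \emph{effective dimension} is
\[
p_k(w)=\begin{cases}p\wedge wV_k(w)&\text{if $\tau_k$ persists at range $w$,}\\ p&\text{otherwise.}\end{cases}
\]
We leave its dependence on $s$ implicit. It is nondecreasing, vanishes for $w\le r_k$, and equals $p$ for large $w$. For a bump, it goes from $0$ to $p$ in one step.

\subsection{Energy condition}

For a function $\pi$ from the positive integers to $[0,p]$, let
\begin{equation}\label{eq:Psi}
\Psi(r,s,\gamma;\pi)=\gamma+\sup_{w\ge r}\ \frac{rs}{w}\log\Big(1+\frac1s\sqrt{\frac wr\,\gamma\,\pi(w)}\Big).
\end{equation}
For integers $2\le r\le r_k$, we consider the condition
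\begin{equation}\label{eq:energy}
r\Delta_k^2\ \ge\ c_0\,\Psi(r,s,\gamma_r;p_k).
\end{equation}

\begin{proposition}\label{prop:power}
There is a numerical constant $c_0$ such that the following holds. Assume \eqref{eq:energy} for some $2\le r\le r_k$ and some $s\ge s_k$. Let $\rho$ be the largest dyadic integer with $\rho\le\max(1,r/4)$, and let $l$ be a multiple of $\rho$ closest to $\tau_k$. Then $(l,\rho)\in\mathcal G$ and $\Pb(T_{l,\rho}=0)\le\delta r/n$.
\end{proposition}

\begin{theorem}\label{th:main}
For every signal $\Theta$ and every noise satisfying \eqref{eq:noise}, the following holds with probability at least $1-2\delta$. The estimator $\hat\tau$ satisfies {\rm(\textbf{NoSp})}. Moreover, for all $k$, all $2\le r\le r_k$ and all $s\ge s_k$ satisfying \eqref{eq:energy}, it detects $\tau_k$ and
\[
\min_j|\hat\tau_j-\tau_k|<r/4 .
\]
\end{theorem}

The choice $r=r_k$ gives the detection condition. Smaller values of $r$ bound the localization error.

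\subsection{Consequences}

For $y\ge0$, the function $m\mapsto m^{-1}\log(1+y\sqrt m)$ is nonincreasing. Bounding $p_k$ by $p$ therefore gives the following.

\begin{corollary}\label{cor:worst}
Under \eqref{eq:noise} alone, with probability at least $1-2\delta$, the estimator $\hat\tau$ satisfies {\rm(\textbf{NoSp})} and detects all change-points with $r_k\ge2$ that satisfy \eqref{eq:pcv} with $C=c_0$.
\end{corollary}

For $r_k\ge2$, this settles two points left open in~\cite{PCV}. Their logarithmic loss for sub-Gaussian noise can be removed. An unknown, time-varying spatial covariance with bounded operator norm does not change the rate either. The next corollary goes below \eqref{eq:pcv} under deterministic conditions.

\begin{corollary}\label{cor:orth}
Let $r\ge2$ and $M,L\ge1$, and write $\gamma=\gamma_r$. Assume that $\tau_k$ is at distance at least $Mr$ from $\tau_0$ and $\tau_{K+1}$. Assume that the change-points at distance less than $Mr$ from $\tau_k$, including $\tau_k$, are spaced by at least $r$ and have pairwise orthogonal jumps of height at most $L\Delta_k$. Then \eqref{eq:energy} holds for some $s$ as soon as
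\[
r\Delta_k^2\ge C_L\big[\gamma+p^{1/3}\gamma^{2/3}+\sqrt{p\gamma/M}\,\big],
\]
where $C_L$ depends only on $L$. If, in addition, the other jumps in this range vanish on the support of $v_k$, it is enough that
\[
r\Delta_k^2\ge C_L\Big[\gamma+\sqrt{s_k\gamma}+\frac{s_k}{M}\log\Big(1+\frac{\sqrt{Mp\gamma}}{s_k}\Big)\Big].
\]
\end{corollary}

\section{Minimax lower bound for a given configuration}

Fix arbitrary positions $\tau_1<\dots<\tau_K$, positive numbers $\Delta_1,\dots,\Delta_K$, and an index $k$. An \emph{isotropic environment} is a law under which the jumps $v_j$, $j\ne k$, are independent, centered, almost surely nonzero, and satisfy $\E[v_jv_j^T]=(\Delta_j^2/p)I_p$. The initial mean $\mu_0$ is arbitrary and may be random. The signal is independent of the noise. For example, $v_j$ may be any vector of norm $\Delta_j$ whose coordinates are randomly permuted and given random signs. With the convention $\Delta_0^2=\Delta_{K+1}^2=p$, let
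\[
\bar V(w)=\sum_{j\ne k:\ |\tau_j-\tau_k|<w}\Delta_j^2,\qquad \bar p_k(w)=p\wedge w\bar V(w),
\]
where $j$ runs from $0$ to $K+1$.

\begin{theorem}\label{th:config}
There are numerical constants $c_1,c_2>0$ such that the following holds for every configuration and every integer $1\le s\le p$.
\begin{enumerate}
\item[(i)] Let $\eta\in(0,1)$ and $2\le r\le r_k$, and assume that
\[
r\Delta_k^2\ge (c_1/\eta)\,\Psi(r,s,\gamma_r;\bar p_k).
\]
Take any isotropic environment and any fixed $v_k$ with $\|v_k\|\ge\Delta_k$ and $\|v_k\|_0\le s$. With probability at least $1-2\delta-\eta$, the estimator $\hat\tau$ satisfies {\rm(\textbf{NoSp})} and has a point at distance less than $r/4$ from $\tau_k$.

\item[(ii)] Let the noise be Gaussian and $\alpha\le10^{-3}$. Let $I=[\tau_k-r^-,\tau_k+r^+)\subset[\tau_{k-1},\tau_{k+1})$ with $r=r^-\wedge r^+\ge1$, and assume that
\[
r\Delta_k^2\le c_2\,\Psi\big(r,s,\log(1/\alpha);\bar p_k\big).
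\]
Then there is an isotropic environment with the following property. Every level-$\alpha$ test of $\{\Theta\text{ is constant on }I\}$, computed from the whole series, has power at most $1/2$ for some $v_k$ with $\|v_k\|\ge\Delta_k$ and $\|v_k\|_0\le s$.
\end{enumerate}
\end{theorem}

The two conditions match for $\alpha=\delta r/n$. This is the level allotted to each of $n/r$ intervals, and it bounds the level of the test used in (i). The lower bound holds even though the test may know all the positions and heights.

Applying (ii) to the series restricted to $[\tau_{k-1},\tau_{k+1})$ gives $\bar p_k(w)=p$ for all $w>r_k$. Hence a test that only uses the two adjacent segments needs the energy \eqref{eq:pcv}, with $\log(1/\alpha)$ in place of $\gamma_{r_k}$, whatever the environment. The use of distant observations is therefore necessary.

\section{Application to frequent change-points}

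We now compute the threshold for recovering all change-points, including the price of multiplicity. Let $\mathcal M(r,s,b)$ be the class of random signals of the following form.
\begin{itemize}
\item The positions are deterministic, spaced by at least $r$, and at distance at least $n/4$ from $\tau_0$ and $\tau_{K+1}$.
\item The entries $v_{j,i}$ are independent, symmetric, and independent of the noise. They satisfy $|v_{j,i}|\in\{0\}\cup[b,2b]$ and $s/(2p)\le\Pb(v_{j,i}\ne0)\le2s/p$.
\end{itemize}
The number $K$ and the cells refer to the deterministic positions. Write $E=rsb^2$ for the nominal energy, $M=n/r$ and $\gamma=\gamma_r$. Define
\[
\psi=\min\big(\sqrt{s\gamma},\ p^{1/3}\gamma^{2/3}\big)+\frac sM\log\Big(1+\frac{\sqrt{Mp\gamma}}{s}\Big).
\]

\begin{theorem}\label{th:freq}
There are numerical constants $c_3,c_4,c_5>0$ such that the following holds whenever $r\ge2$, $M\ge c_3$ and $c_3\gamma\le s\le p$.
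\begin{enumerate}
\item[(i)] If $E\ge c_4\psi$, then $\hat\tau$ recovers $\tau$ with probability at least $1-3\delta$, for every model in $\mathcal M(r,s,b)$.
\item[(ii)] Let the noise be Gaussian and $E\le c_5\psi$. For every estimator, there is a model in $\mathcal M(r,s,b)$ under which either $\Pb(\hat K>K)>\delta$, or $\tau$ is recovered with probability at most $1/2$.
\end{enumerate}
\end{theorem}

The second term of $\psi$ accounts for the finite length of the series. When $M\ge\sqrt p$, it is at most a constant times the first term, by $\log(1+y)\le\min(y,\frac32y^{2/3})$. This gives the table in the introduction. Up to logarithms, the transition between the sparse and dense regimes moves from $s=p^{1/2}$ to $s=p^{2/3}$.

\section{Discussion}

\paragraph{Change-points of length one.} The restriction $r_k\ge2$ comes from the unknown noise law. Under noise $\mathcal N(0,I_p/2)$, a single spike drawn from $\mathcal N(0,I_p/2)$ has energy of order $p$, yet it cannot be told apart from a larger noise variance at that time. For standard Gaussian noise, length one is covered at the rate \eqref{eq:pcv} by adding the scale-one tests of~\cite{PCV}.

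\paragraph{Scope of the optimality results.} All thresholds are determined up to numerical constants. Theorem~\ref{th:config}(ii) concerns tests of a given level. We prove that estimators must pay the factor $\log(n/r)$ only in the setting of Theorem~\ref{th:freq}. Theorem~\ref{th:main} applies to dependent jumps as well, but we do not claim that it is optimal for each individual signal. For instance, a direction that recurs many times could be learned from its other occurrences.

\appendix
\section{Proofs}

\subsection{Preliminary lemmas}

Let $f(w)$ denote the expression inside the supremum in \eqref{eq:Psi}.

\begin{lemma}\label{lem:forms}
For all $\Delta>0$, $c'>0$ and $w\ge r$,
\[
\frac{\pi(w)}w\le\frac{r\Delta^4}{c'^2\gamma}e^{w\Delta^2/(c's)}\quad\Longrightarrow\quad r\Delta^2\ge c'f(w)\quad\Longrightarrow\quad\frac{\pi(w)}w\le\frac{r\Delta^4}{c'^2\gamma}e^{2w\Delta^2/(c's)} .
\]
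\end{lemma}
\begin{proof}
Put $x=w\Delta^2/(c's)$ and $y=s^{-1}\sqrt{w\gamma\pi(w)/r}$. The three statements read $y\le xe^{x/2}$, $y\le e^x-1$ and $y\le xe^x$.
\end{proof}

\begin{lemma}\label{lem:soft}
Let $Z\in\R^d$ satisfy \eqref{eq:noise}, and let $z\ge0$ and $x>0$. With probability at least $1-e^{-x}$,
\[
\sum_{i=1}^d(|Z_i|-z)_+^2\le6d\,e^{-z^2/4}+4x .
\]
\end{lemma}
\begin{proof}
Let $G$ be an independent standard Gaussian vector. For $S\subset\{1,\dots,d\}$,
\[
\E e^{\|Z_S\|^2/4}=\E e^{\langle G_S,Z_S\rangle/\sqrt2}\le\E e^{\|G_S\|^2/4}=2^{|S|/2}.
\]
Also $e^{(|Z_i|-z)_+^2/4}\le1+e^{-z^2/4}e^{Z_i^2/4}$. Expanding the product over $i$ gives
\[
\E\exp\Big(\tfrac14\sum_i(|Z_i|-z)_+^2\Big)\le\big(1+\sqrt2e^{-z^2/4}\big)^d .
\]
Markov's inequality concludes.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:level} and Lemma~\ref{lem:agg}}

\begin{proof}[Proof of Proposition~\ref{prop:level}]
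Under the null hypothesis, $\bC_{l,\rho}$ satisfies \eqref{eq:noise}. It is independent of $u$, which only uses times outside $[l-\rho,l+\rho)$. So each triple $(w_1,w_2,a)$ rejects with probability at most $e^{-4\gamma_\rho-a}$. There are at most $(n/\rho)^2$ pairs $(w_1,w_2)$, and $\sum_ae^{-a}\le2$. This gives the first claim. There are at most $n/\rho$ locations at scale $\rho$, and the scales sum to at most $n/2$. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:agg}]
Each kept interval contains a change-point and contains neither $\tau_0$ nor $\tau_{K+1}$. By symmetry about its center, it contains every point of $\{\tau_0,\dots,\tau_{K+1}\}$ that is closest to this center. So the center lies in the cell of a change-point belonging to the interval. The kept intervals are disjoint, and (\textbf{NoSp}) follows.

If $T_{l,\rho}=1$, then $[l-\rho+1,l+\rho-1]$ meets a kept interval $I'$ of scale at most $\rho$, possibly itself. All points of $I'$ are within distance $4(\rho-1)<r_k$ of $\tau_k$. Hence the change-point contained in $I'$ is $\tau_k$, and the center of $I'$ is within $\rho-1$ of it.
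\end{proof}

\subsection{Proofs of Proposition~\ref{prop:power} and Theorem~\ref{th:main}}

We drop the indices $k$ and $l$, except in $p_k$, and write $\gamma=\gamma_r$ and $x=\gamma+2$. We use a large numerical constant $\kappa\ge1$ and then take $c_0\ge2560\kappa$ large enough. The constants $C$ depend on neither $\kappa$ nor $c_0$.

\paragraph{Step 1: Deterministic bounds.}
Since $r\le n/2$ and $\rho\ge r/8$, we have $\gamma\ge\log2$, $x\le4\gamma$ and $\gamma_\rho\le4\gamma$. Put
\[
R=\frac{r\Delta^4}{c_0\gamma},\qquad \beta=\frac{10\Delta^2}{c_0s},\qquad w_\circ=\frac{\kappa s}{\Delta^2},
\]
so that $\beta w_\circ\le1/256$. By \eqref{eq:energy} and Lemma~\ref{lem:forms},
\begin{equation}\label{eq:basic}
\Delta^2\le R,\qquad \frac x\rho\le\frac{32\Delta^2}{c_0},\qquad \frac{p_k(w)}{w}\le Re^{\beta w/5}\quad\text{for all }w\ge1 .
\end{equation}

For dyadic $w\ge\rho$, let $\bar w=\lfloor5w/2\rfloor$. As $|l-\tau|\le\lfloor\rho/2\rfloor$, the two blocks defining $D_w$ lie on opposite sides of $\tau$, and $[l-2w,l+2w)\subset W_{\bar w}$. Moreover $\bar\rho\le r$, so $(l,\rho)\in\mathcal G$ and $p_k(\bar\rho)=0$.

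Let $w^*\ge\rho$ be the largest dyadic integer with $p_k(\bar w^*)<p$. Then $p_k(5w^*)=p$. For dyadic $w\in[\rho,w^*]$, the change-point persists at range $\bar w$ and $V(\bar w)=p_k(\bar w)/\bar w$. Write
\[
D_w=d_w+\sqrt{2/w}\,Z^{(w)},
\]
where $d_w=\E D_w$ and $Z^{(w)}$ satisfies \eqref{eq:noise}. The vector $d_w-v$ is a sum of two averages of vectors $e_t$ with $t\in W_{\bar w}$. Hence \eqref{eq:basic} gives, for these $w$,
\begin{equation}\label{eq:dw}
d_\rho=v,\qquad\|d_w\|^2\le9Re^{\beta w/2},\qquad\langle d_w,v\rangle\ge\tfrac34\Delta^2,\qquad \frac p{w^*}\le5Re^{\beta w^*}.
\end{equation}
In Steps 2 and 3, we find a deterministic triple $(w_1,w_2,a)$ such that, with probability at least $1-5e^{-x}$,
\begin{equation}\label{eq:goal}
\langle u,v\rangle\ge\Delta^2/2\qquad\text{and}\qquad(\gamma+a)\|u\|^2\le Cr\Delta^4/\sqrt{c_0}.
\end{equation}

\paragraph{Step 2: Dense regime.}
Assume that $w^*<w_\circ$ or $r\Delta^2\ge p$. Take $w=w^*$ in the first case and $w=\rho$ otherwise, and let $u=D_w$, so that $a=0$. In both cases, \eqref{eq:basic} and \eqref{eq:dw} give $\|d_w\|^2+p/w\le CR$. By Lemma~\ref{lem:soft} with $z=0$ and by \eqref{eq:noise}, with probability at least $1-2e^{-x}$,
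\[
\|u\|^2\le2\|d_w\|^2+\frac4w(6p+4x)\le CR,\qquad\langle u,v\rangle\ge\frac34\Delta^2-2\Delta\sqrt{x/w}\ge\frac{\Delta^2}2 .
\]
Since $\gamma R=r\Delta^4/c_0$, this proves \eqref{eq:goal}.

\paragraph{Step 3: Sparse regime.}
Assume now that $w^*\ge w_\circ$ and $r\Delta^2<p$. Let $w_1$ be the smallest dyadic integer with $w_1\ge\rho\vee w_\circ$, and let $w_2=w^*$. Let $a$ be the largest dyadic integer with $a^2\le w_1/w_\circ$. Then
\[
\frac1{4w_\circ}<\lambda^2\le\frac1{w_\circ},\qquad w_1\lambda^2=a^2\ge1,\qquad\beta\le\frac{\lambda^2}{64}.
\]
If $w_1>\rho$, then $w_1<2w_\circ$ and $a=1$. If $w_1=\rho$, then $a^2\le r\Delta^2<p$. So $a$ is an allowed value. Below, $w=2^jw_1$ runs over the dyadic scales in $[w_1,w^*]$. The definition \eqref{eq:u} gives
\begin{equation}\label{eq:uprop}
u_iv_i\ge\min_wD_{w,i}v_i-\lambda|v_i|,\qquad|u_i|\le(|D_{w,i}|-\lambda)_+\quad\text{for every }w .
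\end{equation}

\emph{Correlation.} As $\bar w^*\Delta^2>s$, persistence at range $\bar w^*$ means that $B(\bar w^*)\le\Delta^2/8$. Therefore $\sum_i\min_wd_{w,i}v_i\ge\Delta^2-2B(\bar w^*)\ge\frac34\Delta^2$. Let $S$ be the support of $v$. By Lemma~\ref{lem:soft}, with probability at least $1-2e^{-x}$, we have $\|Z_S^{(w)}\|^2\le6s+4(x+j)$ for all $j$. Then \eqref{eq:uprop} and the Cauchy--Schwarz inequality give
\begin{align*}
\langle u,v\rangle&\ge\frac34\Delta^2-\lambda\sqrt s\,\Delta-\Delta\sum_{j\ge0}\sqrt{\frac{2(6s+4x+4j)}{2^jw_1}}\\
&\ge\Delta^2\Big(\frac34-\frac1{\sqrt\kappa}-C\sqrt{\frac1\kappa+\frac{32}{c_0}}\Big)\ge\frac{\Delta^2}2 ,
\end{align*}
provided that $\kappa$ is large enough.

\emph{Norm.} We partition the coordinates in a deterministic way. Let $J_\star=\{i:|d_{w_1,i}|>\lambda/2\}$. Assign each $i\notin J_\star$ to $J_w$, where $w$ is the largest scale in $[w_1,w^*]$ with $|d_{w,i}|\le\lambda/2$.

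We have $|J_\star|\le4\|d_{w_1}\|^2/\lambda^2\le4w_1\|d_{w_1}\|^2$. By \eqref{eq:uprop} and Lemma~\ref{lem:soft}, with probability at least $1-e^{-x}$,
\[
\|u_{J_\star}\|^2\le2\|d_{w_1}\|^2+\frac4{w_1}(6|J_\star|+4x)\le C(\|d_{w_1}\|^2+\Delta^2).
\]
If $w<w^*$ and $i\in J_w$, then $|d_{2w,i}|>\lambda/2$. Hence $|J_w|\le4\|d_{2w}\|^2/\lambda^2\le36Rwe^{\beta w}$ by \eqref{eq:dw}. The last bound also holds for $w=w^*$, since $|J_{w^*}|\le p$. For $i\in J_w$, \eqref{eq:uprop} gives
\[
|u_i|\le\sqrt{2/w}\,\big(|Z_i^{(w)}|-\lambda\sqrt{w/8}\big)_+ .
\]
By Lemma~\ref{lem:soft}, with probability at least $1-2e^{-x}$, for all $j$,
\[
\|u_{J_w}\|^2\le\frac2w\Big(6|J_w|e^{-w\lambda^2/32}+4(x+j)\Big)\le CRe^{-2^ja^2/64}+\frac{8(x+j)}{2^jw_1}.
\]
Summing over $j$, we obtain
\[
\|u\|^2\le C\big(\|d_{w_1}\|^2+\Delta^2+Re^{-a^2/64}\big).
\]
If $w_1>\rho$, then $a=1$ and $\|d_{w_1}\|^2\le CR$, so $(\gamma+a)\|u\|^2\le C\gamma R$. If $w_1=\rho$, then $d_{w_1}=v$, so $(\gamma+a)\|u\|^2\le C(\gamma R+a\Delta^2)$. In that case $a\Delta^2\le r\Delta^4/\sqrt{r\Delta^2}\le r\Delta^4/\sqrt{c_0\gamma}$. This proves \eqref{eq:goal}.

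\paragraph{Step 4: Conclusion.}
The mean of $\bC_{l,\rho}$ is $\sqrt{\rho/2}\,(1-|l-\tau|/\rho)v$, and $|l-\tau|\le\rho/2$. Its noise satisfies \eqref{eq:noise} and is independent of $u$. So, with probability at least $1-6e^{-x}\ge1-\delta r/n$, both \eqref{eq:goal} and
\[
\langle u,\bC_{l,\rho}\rangle\ge\frac{\sqrt r\Delta^2}{16}-\|u\|\sqrt{2x}
\]
hold. By \eqref{eq:goal}, $\|u\|\big(\sqrt{2x}+\sqrt{8\gamma_\rho+2a}\big)\le Cc_0^{-1/4}\sqrt r\Delta^2$. Thus $T_{l,\rho}=1$ if $c_0$ is large enough. This proves Proposition~\ref{prop:power}.

For Theorem~\ref{th:main}, apply Proposition~\ref{prop:power} to each $k$ with the smallest $r$ that satisfies \eqref{eq:energy} for some $s$, when there is one. The failure probabilities sum to at most $\delta\sum_kr_k/n\le\delta$. Since $|l-\tau_k|\le\rho-1<r/4$, Proposition~\ref{prop:level} and Lemma~\ref{lem:agg} conclude.\qed

\subsection{Proof of Corollary~\ref{cor:orth}}

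\begin{lemma}\label{lem:eval}
Let $E,L',M>0$. If $\pi(w)\le L'(w/r)^2E$ for all $w\le Mr$, then
\[
\Psi(r,s,\gamma;\pi)\le\gamma+\min\Big\{\tfrac32(L's\gamma E)^{1/3},\ (L'p\gamma^2E)^{1/4}\Big\}+\frac sM\log\Big(1+\frac{\sqrt{Mp\gamma}}s\Big).
\]
\end{lemma}
\begin{proof}
Put $m=w/r$. For $m\le M$, the bound $\log(1+y)\le\frac32y^{2/3}$ gives $f(w)\le\frac32(L's\gamma E)^{1/3}$. The bound $\log(1+y)\le y$ gives $f(w)^2\le\gamma\min(p/m,L'mE)\le\gamma\sqrt{L'pE}$. For $m>M$, use $\pi\le p$ and the monotonicity of $m\mapsto m^{-1}\log(1+y\sqrt m)$.
\end{proof}

If $E\ge c'\min(\sqrt{s\gamma},p^{1/3}\gamma^{2/3})$ with $c'\ge1$, then the minimum in Lemma~\ref{lem:eval} is at most $C_{L'}E/c'^{2/3}$.

In Corollary~\ref{cor:orth}, let $E=r\Delta_k^2$. For $w\le Mr$, orthogonality gives $A_k(w)=0$ and $V_k(w)\le(w/r)L^2\Delta_k^2$. For the first claim, take $s=s_k\vee n\Delta_k^2$. For the second, take $s=s_k$ and note that $B_k(w)=0$. In both cases $\tau_k$ persists at these ranges, and Lemma~\ref{lem:eval} applies with $L'=L^2$. For the first claim, its last term is at most $\sqrt{p\gamma/M}$.\qed

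\subsection{Proof of Theorem~\ref{th:config}(i)}

Write $\Delta=\|v_k\|$, $\gamma=\gamma_r$, $c'=c_1/\eta$, $R_0=r\Delta^4/(c'^2\gamma)$ and $w'=c's/(2\Delta^2)$. Lemma~\ref{lem:forms} gives $\bar p_k(w)/w\le R_0e^{w/w'}$ for all $w\ge1$.

Let $\epsilon=(\eta/32)^2$, and let $w^\dagger\ge r_k$ be the largest integer with $w^\dagger\bar V(w^\dagger)\le\epsilon p$. By the convention on $\Delta_0$ and $\Delta_{K+1}$, we have $W_{w^\dagger}\subset[1,n]$. On each side of $\tau_k$, the process $e_t$ is a martingale as $t$ moves away from $\tau_k$. For $w\le w^\dagger$ and $z\in\R^p$, Doob's inequality gives
\[
\E V_k(w)\le4\bar V(w),\qquad\E\max_{t\in W_w}\langle z,e_t\rangle^2\le4\|z\|^2\bar V(w)/p .
\]
Hence $\E A_k(w^\dagger)\le2\Delta\sqrt{\epsilon/w^\dagger}$ and $\E B_k(w^\dagger)\le2\Delta\sqrt{s\epsilon/w^\dagger}$. The first bound is at most $2\sqrt\epsilon\Delta^2$, because $w^\dagger\Delta^2\ge c_1\gamma\ge1$. The same holds for the second when $w^\dagger\Delta^2>s$. By Markov's inequality, $\tau_k$ persists at range $w^\dagger$ with probability at least $1-16\sqrt\epsilon=1-\eta/2$.

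Next, let $\Lambda=\max_{w\le w^\dagger}V_k(w)e^{-2w/w'}$. For $w\le w^\dagger$, we have $\bar V(w)=\bar p_k(w)/w$. Splitting the range of $w$ into the intervals $((j-1)w',jw']$, we get
\[
\E\Lambda\le\sum_{j\ge1}4R_0e^{j}e^{-2(j-1)}\le18R_0 .
\]
So $\Lambda\le36R_0/\eta\le R_0/\epsilon$ with probability at least $1-\eta/2$. For $w>w^\dagger$, we always have $p_k(w)\le p\le\bar p_k(w)/\epsilon$. Thus, with probability at least $1-\eta$, for all $w$,
\[
\frac{p_k(w)}w\le\frac{R_0}\epsilon e^{2w/w'}\le\frac{r\Delta^4}{(c_1/32)^2\gamma}\exp\Big(\frac{w\Delta^2}{(c_1/32)s}\Big).
\]
By Lemma~\ref{lem:forms} and $r\Delta^2\ge c_1\gamma$, condition \eqref{eq:energy} then holds if $c_1=64c_0$. We conclude by applying Theorem~\ref{th:main} conditionally on $\Theta$.\qed

\subsection{Two information bounds}

The lower bounds use signals with independent rows, so the Kullback--Leibler divergence adds up over the rows. The next two lemmas concern one row. In both, $Z\sim\mathcal N(0,I_n)$ is independent of all the other variables.

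\begin{lemma}\label{lem:lsi}
Let $\vartheta\in\R^n$ be random and let $g\ne0$ be fixed. Assume that $\xi=\langle\vartheta,g\rangle/\|g\|^2$ is bounded. Let $P$ and $P'$ be the laws of $Y=\vartheta+Z$ and of $\vartheta-\xi g+Z$. Then
\[
\KL(P\,\|\,P')\le\frac{\|g\|^2}2\,\E\big[(\E[\xi\mid Y])^2\big].
\]
\end{lemma}
\begin{proof}
Let $X=\langle Y,g\rangle/\|g\|$, and let $Y^\perp$ be the projection of $Y$ on $g^\perp$. The law of $Y^\perp$ is the same under $P$ and $P'$. Under $P'$, the variable $X$ is standard normal and independent of $Y^\perp$. Under $P$, the conditional density of $X$ given $Y^\perp$, with respect to the standard normal law $\nu$, is
\[
F(x)=\E\big[e^{\|g\|\xi x-\|g\|^2\xi^2/2}\mid Y^\perp\big].
\]
By Bayes' formula, $F'(X)/F(X)=\|g\|\,\E[\xi\mid Y]$. The Gaussian logarithmic Sobolev inequality~\cite{Gross} states that $\int F\log F\,d\nu\le\frac12\int(F'/F)^2F\,d\nu$. Integrating over $Y^\perp$ gives the result.
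\end{proof}

An \emph{atom} with parameters $(q,b)$ is a variable equal to $0$ with probability $1-q$ and to each of $\pm b$ with probability $q/2$. For $1\le t\le n+1$, let $h_t\in\R^n$ be the indicator of $[t,n]$. In particular $h_{n+1}=0$. Placing an atom $\zeta$ at time $t$ means adding $\zeta h_t$ to the row.

\begin{lemma}\label{lem:swap}
Let $\zeta_0,\dots,\zeta_m$ be independent atoms with parameters $(q,b)$, where $m\ge1$. Let $Y=\sum_{j=0}^m\zeta_jh_{t_j}+U+Z$, where $U$ is independent of these atoms and $|t_j-t_0|\le w$ for all $j$. Then
\[
\E\big[(\E[\zeta_0\mid Y])^2\big]\le e^{4b^2w}\Big(\frac{qb^2}m+4q^2b^4w\Big).
\]
\end{lemma}
\begin{proof}
Exchanging $\zeta_0$ and $\zeta_j$ preserves the joint law and shifts $Y$ by $x_j=(\zeta_j-\zeta_0)(h_{t_0}-h_{t_j})$. We have $\|x_j\|^2\le4b^2w$. Let $L_j=\exp(\langle x_j,Z\rangle-\|x_j\|^2/2)$. For bounded $\phi$, a change of variable in $Z$ gives
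\[
\E[\zeta_0\phi(Y)]=\E[\zeta_j\phi(Y+x_j)]=\E[\zeta_jL_j\phi(Y)].
\]
Hence $\E[\zeta_0\mid Y]=\E[m^{-1}\sum_{j=1}^m\zeta_jL_j\mid Y]$. By Jensen's inequality,
\[
\E\big[(\E[\zeta_0\mid Y])^2\big]\le\frac1{m^2}\sum_{j,j'=1}^m\E\big[\zeta_j\zeta_{j'}e^{\langle x_j,x_{j'}\rangle}\big].
\]
Each diagonal term is at most $qb^2e^{4b^2w}$. For $j\ne j'$, we have $\E[\zeta_j\zeta_{j'}]=0$, so we may subtract $1$ from the exponential. Since $|e^z-1|\le|z|e^{|z|}$ and $\E|\zeta_j\zeta_{j'}|=q^2b^2$, each such term is at most $4q^2b^4we^{4b^2w}$.
\end{proof}

We also use the following consequence of the data-processing inequality. If an event has $P$-probability at least $\omega$ and $P'$-probability at most $\alpha\le\omega$, then
\begin{equation}\label{eq:dp}
\KL(P\,\|\,P')\ge\omega\big(\log(\omega/\alpha)-1\big).
\end{equation}

\subsection{Proof of Theorem~\ref{th:config}(ii)}

Write $\Delta=\Delta_k$ and $\gamma=\log(1/\alpha)$.

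\paragraph{Step 1: The prior.}
Let $b^2=16\Delta^2/s$ and $q=s/(2pn_k)$. The integer $n_k$ is chosen so large that $pqb^2\le\Delta_j^2/2$ for all $j\ne k$ in $\{0,\dots,K+1\}$. For these $j$, let $n_j$ be the largest integer with $n_jpqb^2<\Delta_j^2$. Then $n_jpqb^2\ge\Delta_j^2/2$.

Independently in each row, place $n_j$ independent atoms at $\tau_j$ for every $0\le j\le K+1$. For $j\ne k$, also add an independent Gaussian jump that brings the variance at $\tau_j$ up to $\Delta_j^2/p$. The variables at $\tau_0$ define $\mu_0$, and those at $\tau_{K+1}$ have no effect. The jumps $v_j$, $j\ne k$, form an isotropic environment, which is independent of $v_k$. Note that $pn_kqb^2=8\Delta^2$.

Let $P$ be the law of the data. Define
\[
g=\frac{r^-\mathbf 1_{[\tau_k,\tau_k+r^+)}-r^+\mathbf 1_{[\tau_k-r^-,\tau_k)}}{r^-+r^+},\qquad\text{so that}\qquad\|g\|^2=\frac{r^-r^+}{r^-+r^+}\le r .
\]
For row $i$, the variable $\xi$ of Lemma~\ref{lem:lsi} is $v_{k,i}$, and $\vartheta-\xi g$ is constant on $I$. Let $P'$ be the law of the data after this modification of every row. It is a mixture of null distributions.

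\paragraph{Step 2: The divergence.}
Lemma~\ref{lem:lsi} and Jensen's inequality give $\KL(P\|P')\le\frac r2\E\|v_k\|^2=4r\Delta^2$.

Now let $w$ be such that $\bar p_k(w)>0$. Let $m$ be the number of atoms in a row placed at the times $\tau_j$ with $j\ne k$ and $|\tau_j-\tau_k|<w$. Then $pmqb^2\ge\bar V(w)/2\ge\bar p_k(w)/(2w)$. By symmetry, $\E[\xi\mid Y]=n_k\E[\zeta_0\mid Y]$, where $\zeta_0$ is one of the atoms at $\tau_k$. Lemmas~\ref{lem:lsi} and~\ref{lem:swap} give
\begin{equation}\label{eq:klconf}
\KL(P\|P')\le\frac r2(8\Delta^2)^2e^{4b^2w}\Big(\frac1{pmqb^2}+\frac{4w}p\Big)\le192\,r\Delta^4\frac w{\bar p_k(w)}e^{64w\Delta^2/s}.
\end{equation}
By assumption, either $r\Delta^2\le2c_2\gamma$, or $r\Delta^2<3c_2f(w)$ for some $w\ge r$. In the first case, $\KL(P\|P')\le8c_2\gamma$. In the second, take $3c_2\le1/64$ and use the contrapositive of the first implication of Lemma~\ref{lem:forms}. With \eqref{eq:klconf}, it gives $\KL(P\|P')\le192(3c_2)^2\gamma$. For $c_2$ small enough, $\KL(P\|P')<\gamma/96$ in both cases.

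\paragraph{Step 3: Conclusion.}
The variable $N=\|v_k\|_0$ is binomial. Its success probability lies between $n_kq(1-n_kq)$ and $n_kq$, so $s/4\le\E N\le s/2$. Also $\E[N\mathbf 1_{N>s}]\le\E[N(N-1)]/s\le\E N/2$. Therefore
\[
s\,\Pb(s/16\le N\le s)\ge\E N/2-s/16\ge s/16 .
\]
On this event, $\|v_k\|^2\ge b^2s/16=\Delta^2$. Suppose that a level-$\alpha$ test had power larger than $1/2$ for all $v_k$ with $\|v_k\|\ge\Delta$ and $\|v_k\|_0\le s$. It would reject with $P$-probability at least $1/32$. Since $\alpha\le10^{-3}$, \eqref{eq:dp} would give $\KL(P\|P')\ge\gamma/96$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{th:freq}}

\paragraph{Upper bound.}
We have $K\le M$ and $\E v_{j,i}^2\le8b^2s/p$. We claim that, for a small numerical constant $c_\star$ and for $c_3$ large enough, the following properties hold together with probability at least $1-\delta$. Here $k$ is any index and $J$ is any set of consecutive indices.
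\begin{enumerate}
\item[(a)] $s/4\le s_k\le3s$. Consequently $sb^2/4\le\Delta_k^2\le12sb^2$.
\item[(b)] $\|\sum_{j\in J}v_j\|^2\le C|J|sb^2$.
\item[(c)] $|\langle\sum_{j\in J}v_j,v_k\rangle|\le sb^2/32$, whenever $k\notin J$ and $|J|\le c_\star p/\gamma$.
\item[(d)] There are at most $s/128$ pairs $(j,i)$ with $0<|j-k|\le c_\star p/s$ and $v_{j,i}v_{k,i}\ne0$.
\end{enumerate}
There are at most $CM^3$ events. It is therefore enough that each fails with probability at most $Ce^{-4\gamma}\le C\delta M^{-4}$. Recall that $s\ge c_3\gamma$.

Property (a) is Chernoff's bound. For (b), we use the concentration inequality $\Pb(\phi>\E\phi+t)\le e^{-t^2/2}$, valid for a convex $1$-Lipschitz function $\phi$ of independent $[0,1]$-valued variables~\cite[Theorem 6.10]{BLM}. The norm in (b) is a convex $\sqrt{|J|}$-Lipschitz function of variables in $[-2b,2b]$. Its mean is at most $b\sqrt{8|J|s}$, and the deviation is at most $Cb\sqrt{|J|\gamma}$.

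For (c) and (d), condition on a vector $v_k$ that satisfies (a). The sum in (c) has independent centered terms bounded by $4b^2$ and variance at most $96|J|s^2b^4/p$. Bernstein's inequality bounds it by $Cb^2(s\sqrt{|J|\gamma/p}+\gamma)\le sb^2/32$. The count in (d) is a sum of independent Bernoulli variables with mean at most $12c_\star s$, and Chernoff's bound applies. This proves the claim.

Assume (a)--(d), and define $p_k$ with the sparsity parameter $3s$. Let $w\le n/4$ and $m=w/r$. Each $e_t$ with $t\in W_w$ is a sum of at most $m$ consecutive jumps adjacent to $k$. Thus:
\begin{itemize}
\item $wV_k(w)\le Cm^2E$, by (b);
\item $A_k(w)\le\Delta_k^2/8$ if $m\le c_\star p/\gamma$, by (c);
\item $B_k(w)\le4b^2s/128\le\Delta_k^2/8$ if $m\le c_\star p/s$, by (d);
\item $w\Delta_k^2\le3s$ if $m\le s/(4E)$, by (a).
\end{itemize}
If $\tau_k$ does not persist at range $w$, it follows that $m>c_\star p/s$ and $m>\min(c_\star p/\gamma,\,s/(4E))$. Since $E\ge\psi\ge\gamma$ and $p\ge s$, this implies $m^2E\ge cp$. In all cases, $p_k(w)\le Cm^2E$ for $w\le n/4$.

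Lemma~\ref{lem:eval}, applied with $3s$ and $M/4$, now gives $\Psi(r,3s,\gamma;p_k)\le CE/c_4^{2/3}$. As $r\Delta_k^2\ge E/4$, condition \eqref{eq:energy} holds for all $k$ when $c_4$ is large enough. Theorem~\ref{th:main}, applied conditionally on $\Theta$, proves (i).

\paragraph{Lower bound: the hypotheses.}
Let $N=\lfloor M/5\rfloor$ and $x_j=\lceil n/4\rceil+1+jr$ for $0\le j\le2N$. We use atoms with parameters $(s/p,b)$, independently in each row. Under $P_0$, two atoms are placed at each of $x_0,x_2,\dots,x_{2N}$. For even $k$ with $2\le k\le N/2$, the model $P_k$ is obtained by moving one atom from $x_{2k}$ to $x_{2k-1}$. There are $N'=\lfloor N/4\rfloor$ such indices. With $q=s/p$, a sum of two atoms is nonzero with probability $2q-\frac32q^2\in[q/2,2q]$. So all these models belong to $\mathcal M(r,s,b)$.

\paragraph{Lower bound: the divergence.}
By convexity of the divergence, we may condition on the atoms placed before $x_{2k-1}$ and subtract their contribution. Lemma~\ref{lem:lsi} then applies with $g=\mathbf 1_{[x_{2k-1},x_{2k})}$ and with $\xi$ equal to the moved atom.

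For $1\le m\le N$, there are at least $m$ other atoms within distance $2mr$ to the right of $x_{2k-1}$. Lemma~\ref{lem:swap} gives
\[
\KL(P_k\|P_0)\le\tfrac12e^{8mE/s}\big(E/m+8mE^2/p\big).
\]
We may also place arbitrarily many atoms at time $n+1$ without changing the data. Lemma~\ref{lem:swap} with $w=n$ and $m\to\infty$ then gives
\begin{equation}\label{eq:klend}
\KL(P_k\|P_0)\le2e^{4ME/s}ME^2/p .
\end{equation}
If $m>N$, then $M\le5m$. Hence, for every integer $m\ge1$,
\begin{equation}\label{eq:klm}
\KL(P_k\|P_0)\le10\,e^{20mE/s}\big(E/m+mE^2/p\big).
\end{equation}

Let $\epsilon=2c_5\le1/4$. Then $E$ is at most $\epsilon$ times one of the two terms of $\psi$.

Suppose first that $E\le\epsilon\min(\sqrt{s\gamma},p^{1/3}\gamma^{2/3})$, and take $m=\lceil E/(\epsilon\gamma)\rceil$. Using $\gamma\le s\le p$, we get $E/m\le\epsilon\gamma$, $mE/s\le2\epsilon$ and $mE^2/p\le2\epsilon^2\gamma$. So \eqref{eq:klm} gives $\KL(P_k\|P_0)\le C\epsilon\gamma$.

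Suppose next that $z=ME/s\le\epsilon\log(1+y)$, where $y=\sqrt{Mp\gamma}/s$. The right-hand side of \eqref{eq:klend} equals $2\gamma z^2e^{4z}/y^2$. Since $\log(1+y)\le y/\sqrt{1+y}$, it is at most $2\epsilon^2\gamma$.

For $c_5$ small enough, we conclude that $\KL(P_k\|P_0)<\gamma/4$ for all $k$.

\paragraph{Lower bound: conclusion.}
Let $G_k$ be the event that the estimator recovers the positions of the model $P_k$. On $G_k$, we have $\hat K=N+2$. These events are disjoint. Indeed, for even $k<k'$, the number of estimated points smaller than $x_{2k+1}$ is $k+2$ on $G_k$ and $k+1$ on $G_{k'}$.

Suppose that $P_0(\hat K>N+1)\le\delta$ and that $P_k(G_k)>1/2$ for all $k$. Then $P_0(G_k)\le\delta/N'$ for some $k$. For $c_3$ large enough, \eqref{eq:dp} gives
\[
\KL(P_k\|P_0)\ge\tfrac12\Big(\log\frac{N'}{2\delta}-1\Big)\ge\frac\gamma4 ,
\]
which is a contradiction. This proves (ii).\qed

\end{document}
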